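\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}

\title{Sign-Changing Viscosity and Weak Solutions to Trudinger's Equation and Its Doubly Nonlinear Relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Viscosity solutions and weak solutions of
$$\dd_t(|u|^{p-2}u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad p\ge2,$$
are shown to coincide, with no restriction on the sign. For $1<p<2$, smooth test functions alone cannot characterize the weak solutions. Once corners at the zero level are excluded, the equivalence holds for all $p>1$ and for every power $|u|^{q-1}u$, $q>0$, under the time derivative. Semicontinuous supersolutions are included.
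\end{abstract}

{\small \textsf{AMS Classification 2020}: 35D40, 35D30, 35K65, 35K67, 35K92}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\dd_t(|u|^{q-1}u)=\Delta_pu\quad\text{in }\ \Omega_T=\Omega\times(0,T),
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $1<p<\infty$ and $q>0$. The case $q=p-1$ is Trudinger's Equation \cite{T}. The case $p=2$ is the signed porous medium or fast diffusion equation for $|u|^{q-1}u$. Unless $q=1$, the coefficient of $u_t$ vanishes or blows up at the zeros of $u$, and constants cannot be added to solutions.

Two notions of solution are in use.
\begin{itemize}
\item \textsf{Weak solutions} have a spatial gradient in $L^p_{loc}$ and solve the equation in the sense of distributions (Definition \ref{weak}).
\item \textsf{Viscosity solutions} need no derivatives. For $p\ge2$ and $q\ge1$, the usual requirement on a continuous supersolution $v$ is that
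\begin{equation}\label{classical}
\dd_t(|\phi|^{q-1}\phi)-\Delta_p\phi\ge0
\end{equation}
at every point where a function $\phi\in C^2$ touches $v$ from below.
\end{itemize}
Lindqvist, Parviainen and Siltakoski \cite[Theorem 1]{LPS2} proved that \emph{non-negative} viscosity solutions of Trudinger's Equation are weak solutions when $p\ge2$. We remove the sign condition, keeping their definition.

\begin{thm}\label{thm1}
Let $p\ge2$ and $q\ge1$, for instance $q=p-1$. A continuous function of arbitrary sign is a viscosity supersolution in the sense of \eqref{classical} if and only if it is a weak supersolution. In particular, every viscosity solution lies in $L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ and is a weak solution.
\end{thm}

When $q<1$, as for Trudinger's Equation with $p<2$, the expression in \eqref{classical} is undefined at a zero. An example in Section \ref{sec4} shows that no other condition on touching $C^2$ functions can replace it. What works is to forbid convex corners at the zero level. This is done in Definition \ref{visc}, which agrees with the usual definition in the situation of Theorem \ref{thm1}, and with that of \cite{LPS1} for positive continuous functions.

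\begin{thm}\label{thm2}
Let $1<p<\infty$ and $q>0$.
\begin{enumerate}
\item[(a)] Every locally bounded, lower semicontinuous viscosity supersolution of \eqref{eq} is a weak supersolution.
\item[(b)] If $v$ is a locally bounded weak supersolution, then its regularization $v_*(z)=\eliminf_{z'\to z}v(z')$ is a viscosity supersolution.
\end{enumerate}
Consequently, a continuous function of arbitrary sign is a viscosity solution if and only if it is a weak solution.
\end{thm}

The proof in \cite{LPS2} shows that the zeros of a non-negative supersolution fill a time slab. Nothing of the kind is true when the sign changes, and we make no attempt to describe the zero set. We use two other devices. First, the minimum of a supersolution over a small moving cylinder is again a supersolution, and it is \emph{piecewise monotone in time}. This bounds the time derivatives of all later approximations in $L^1$, level by level. Second, the sum in the infimal convolution is replaced by a concave homogeneous function of the value and the penalty. Its curvature compensates for the singular factor $|u|^{q-1}$.

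For $q=1$ the equivalence goes back to \cite{JLM}. The approach through infimal convolutions is due to Julin and Juutinen \cite{JJ}; see \cite{S} for a parabolic version. For Trudinger's Equation, strictly positive solutions were treated in \cite{LPS1} for all $p>1$. That weak solutions are viscosity solutions was shown in \cite{LL} for non-negative functions and in \cite[Theorem 2]{LPS2} for signed ones when $p\ge2$. Xue and Zhang \cite{XZ} proved the equivalence for non-negative solutions of the fractional Trudinger Equation; for signed solutions and $p\neq2$ they obtain the weak equation only off the zero set. Minima over translates and test functions with a corner are familiar from free boundary problems \cite{CS}. Related viscosity theories were developed for the non-negative porous medium equation in \cite{CV} and for elliptic-parabolic problems in \cite{KP}.

\section{Definitions and Basic Properties}

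Let $\Omega\subset\mathbb R^n$ be open. We write $z=(x,t)$ and
$$b(s)=|s|^{q-1}s,\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad K_r=\overline{B_r(0)}\times[-r,r].$$
The parabolic boundary of a cylinder $Q$ is $\dd_pQ$. An exponent
$$m>\max\{2,\ p/(p-1)\}$$
is fixed throughout, so that $\Delta_p|x|^m\to0$ as $x\to0$. At a point where $\phi$ has a second order Taylor expansion, we put
$$L\phi=\tr\bigl(DA(\nabla\phi)D_x^2\phi\bigr)\quad\text{if }\nabla\phi\ne0,\qquad L\phi=0\quad\text{if }\nabla\phi=0.$$
A function $\phi$ \emph{touches $v$ from below} at $z_0$ if $\phi(z_0)=v(z_0)$ and $\phi\le v$ near $z_0$. The touching is \emph{strict} if $\phi<v$ in a punctured neighbourhood. Requiring $\phi\le v$ in all of $\Omega_T$ leads to the same definitions, as one sees by using a cutoff function.

\begin{de}\label{weak}
A locally bounded $v\in L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ is a \emph{weak supersolution} if
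$$\iint\bigl(-b(v)\varphi_t+A(\nabla v)\cdot\nabla\varphi\bigr)\,dx\,dt\ge0$$
for every non-negative $\varphi\in C_0^\infty(\Omega_T)$.
\end{de}

\begin{de}\label{visc}
A locally bounded, lower semicontinuous $v:\Omega_T\to\mathbb R$ is a \emph{viscosity supersolution} if the following hold at every $z_0=(x_0,t_0)$.
\begin{enumerate}
\item[(V1)] If $v(z_0)\neq0$, if $\phi\in C^2$ touches $v$ strictly from below at $z_0$, and if $\nabla\phi\ne0$ for $x\ne x_0$, then
$$\limsup_{z\to z_0,\ x\ne x_0}\bigl(\dd_tb(\phi)-\Delta_p\phi\bigr)\ge0.$$
\item[(V2)] If $v(z_0)=0$, then no function $\psi+a|\psi|$ with $0<a<1$, $\psi\in C^2$ and $\nabla\psi(z_0)\ne0$ touches $v$ from below at $z_0$.
\item[(V3)] If $v(z_0)=0$, then $\liminf_{z\to z_0,\,t<t_0}v(z)=0$.
\end{enumerate}
\end{de}

In either sense, $u$ is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both. Condition (V3) is automatic for continuous functions. For the identity $v_*=v$ a.e., which is not used below, see \cite[Theorem 2.3]{Li}.

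We use (V1) only in the following form. Suppose that $\phi\in C^2$ touches $v$ from below at $z_0$ and $v(z_0)\ne0$. If $\nabla\phi(z_0)\ne0$, or if $\phi=\theta(t)-c|x-x_0|^m$ near $z_0$ with $c>0$, then
\begin{equation}\label{test}
b'(v(z_0))\,\phi_t(z_0)\ge L\phi(z_0).
\end{equation}
To make the touching strict, subtract $|z-z_0|^4$ in the first case and $|x-x_0|^m+(t-t_0)^2$ in the second.

The next lemma is the gap comparison of \cite[Theorem 3.1]{ALP}, which rests on Otto's doubling of the time variable \cite{O}. We give the proof, since we need all $p$ and $q$ and discontinuous functions.

\begin{lem}[\textsf{Comparison with a gap}]\label{gap}
Let $u$ be a bounded weak subsolution and $v$ a bounded weak supersolution in a bounded cylinder $Q=D\times(t_1,t_2)$. If $\elimsup u<\eliminf v$ at every point of $\dd_pQ$, then $u\le v$ a.e.\ in $Q$.
\end{lem}

\begin{proof}
By compactness there is $d>0$ such that $u(x,t)\le v(x,s)$ for a.e.\ $(x,t,s)$ with $|t-s|<d$ and $\operatorname{dist}((x,t),\dd_pQ)<d$. Let $\omega(t,s)=\theta(t)\varrho(t-s)$, where $0\le\theta\in C_0^\infty(t_1,t_2)$ and $\varrho$ is a mollifier with small support. Put
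$$S(r)=\min\{r_+/\sigma,1\},\qquad F(a,c)=\int_c^aS(r-c)b'(r)\,dr.$$
For a.e.\ fixed $s$, the function $\varphi=S(u(x,t)-v(x,s))\,\omega(t,s)$ has compact support in $Q$. Test the inequality for $u$ with the Steklov average $\frac1h\int_t^{t+h}\varphi$. The time term equals $\iint h^{-1}\bigl(b(u(t))-b(u(t-h))\bigr)\varphi$. Since $S$ is non-decreasing,
$$\bigl(b(a)-b(a')\bigr)S(a-c)\ge F(a,c)-F(a',c).$$
Hence, as $h\to0$,
$$\iint\bigl(-F(u(t),v(s))\,\omega_t+A(\nabla u(t))\cdot\nabla\varphi\bigr)\,dx\,dt\le0.$$
The same argument for the subsolution $-v$ gives, for a.e.\ fixed $t$,
$$\iint\bigl(-F(-v(s),-u(t))\,\omega_s-A(\nabla v(s))\cdot\nabla\varphi\bigr)\,dx\,ds\le0.$$
Integrate in the remaining variables and add. The gradient terms have a non-negative sum because $A$ is monotone, and we drop them. As $\sigma\to0$, both $F$-factors tend to $(b(u(t))-b(v(s)))_+$, and $\omega_t+\omega_s=\theta'(t)\varrho(t-s)$. Letting $\varrho$ concentrate at the origin, we get $\iint(b(u)-b(v))_+\theta'\ge0$. Thus $\int_D(b(u)-b(v))_+\,dx$ is essentially non-increasing in time. It vanishes near $t_1$.
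\end{proof}

\paragraph{A Barrier Profile.} Given $M,d>0$, fix a radial function $G\in C^2(\overline{B_1})$ whose radial derivative is negative for $x\neq0$, such that
\begin{equation}\label{G}
G=d-|x|^m\ \text{ near }0,\qquad G=k\bigl(|x|^{-\alpha}-2^{\alpha}\bigr)\ \text{ for }|x|\ge\tfrac12.
\end{equation}
Here $\alpha=n/(p-1)$, and $k$ is so large that $G<-4M$ on $\dd B_1$. Then $0\le G\le d$ in $B_{1/2}$ and $\Delta_pG=LG$ is bounded. Moreover $\Delta_pG>0$ for $|x|\ge\frac12$, since $r^{n-1}|G'|^{p-2}G'=-(k\alpha)^{p-1}r^{-p}$ there.

\section{From Weak to Viscosity Solutions}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
The function $v_*$ is locally bounded and lower semicontinuous. By Lemma \ref{gap}, a weak subsolution $\chi\in C(\overline Q)$ with $\chi<v_*$ on $\dd_pQ$ satisfies $\chi\le v_*$ in $Q$. We show that a failure of any of the three conditions contradicts this.

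(V1). We argue as in \cite[Section 3]{LPS2}. If the condition fails for $\phi$, then $\dd_tb(\phi)-\Delta_p\phi\le-c<0$ for $x\ne x_0$ in a small cylinder $Q$ centred at $z_0$, and $\phi\neq0$ in $\overline Q$. For small $\delta>0$, the function $\chi=\phi+\delta$ satisfies $\dd_tb(\chi)\le\Delta_p\chi$ for $x\ne x_0$, and $\chi<v_*$ on $\dd Q$. Integrate by parts outside $B_r(x_0)$. The boundary term tends to zero with $r$, because $A(\nabla\chi)$ is continuous. Hence $\chi$ is a weak subsolution. But $\chi(z_0)>v_*(z_0)$.

(V2). Suppose that $\psi+a|\psi|$ touches $v_*$ from below at a zero $z_0$ and $\nabla\psi(z_0)\ne0$. In the interior $Q$ of $z_0+K_r$, consider $\chi=g(\psi_r)$, where
$$g(s)=s+|s|^{1+\nu},\qquad \nu=\tfrac12\min\{q,1\},\qquad \psi_r=\psi-|z-z_0|^2+\tfrac12r^2.$$
Here $\psi_r=O(r)$. Where $\psi_r\ne0$, we have
$$\Delta_p\chi\ge c|\psi_r|^{\nu-1}-C,\qquad|\dd_tb(\chi)|\le C|\psi_r|^{q-1},$$
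with positive constants independent of small $r$. So $\dd_tb(\chi)\le\Delta_p\chi$ a.e.\ if $r$ is small. As $\nabla\psi_r\ne0$, both $b(\chi)$ and $A(\nabla\chi)$ belong to $W^{1,1}(Q)$, and therefore $\chi$ is a weak subsolution. On $\dd Q$ we have $\chi<g(\psi)\le\psi+a|\psi|\le v_*$. But $\chi(z_0)>0=v_*(z_0)$.

(V3). Suppose that the condition fails at $z_0=0$. After the scaling $(x,t)\mapsto(rx,r^pt)$, which preserves the equation, we have $|v|\le M$ in $B_2\times(-1,1)$ and $v_*\ge5d>0$ in $B_2\times(-1,0)$. Take $G$ from \eqref{G} and put
$$\chi=G(x)+2d-td/\tau\quad\text{in}\quad Q=B_1\times(-\tau,\tau).$$
For $|x|\ge\frac12$ we have $\dd_tb(\chi)\le0\le\Delta_p\chi$. For $|x|<\frac12$ we have $d\le\chi\le4d$, so that $\dd_tb(\chi)\le\Delta_p\chi$ when $\tau$ is small. Also $\chi<v_*$ on $\dd_pQ$. But $\chi(0)=3d>v_*(0)$.
\end{proof}

\section{From Viscosity to Weak Solutions}\label{sec4}

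We shall approximate a viscosity supersolution by Lipschitz functions which are weak supersolutions up to an error that is small in $L^1$.

\paragraph{Passing to the Limit.} Such an approximation suffices, by the next lemma. Its proof adapts the time regularization of Landes \cite{La} and the truncation argument of \cite{BDGO}.

\begin{lem}[\textsf{Stability}]\label{stab}
Let $w_j$ be uniformly bounded Lipschitz functions in a bounded cylinder $Q$, with $\dd_tb(w_j)\in L^1(Q)$ and $w_j\to v$ a.e. Suppose that
$$\dd_tb(w_j)-\Delta_pw_j\ge-f_j$$
in the sense of distributions, where $f_j$ is bounded in $L^1(Q)$. Then $\nabla v\in L^p_{loc}(Q)$. If $f_j\to0$ in $L^1(Q)$, then $v$ is a weak supersolution.
\end{lem}

\begin{proof}
By mollification,
$$\iint\bigl(\varphi\,\dd_tb(w_j)+A(\nabla w_j)\cdot\nabla\varphi+f_j\varphi\bigr)\ge0$$
for all bounded $\varphi\ge0$ with compact support and $\nabla\varphi\in L^p$. Let $|w_j|\le M$ and $0\le\zeta\in C_0^\infty(Q)$. First take $\varphi=(M-w_j)\zeta^p$. The time term is $-\iint\Gamma(w_j)\dd_t\zeta^p$ with $\Gamma(s)=\int_0^s(M-r)b'(r)\,dr$, so it is bounded. Young's inequality now bounds $\iint\zeta^p|\nabla w_j|^p$. Thus $\nabla w_j\rightharpoonup\nabla v$ in $L^p_{loc}(Q)$.

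Next, choose an interior time $t_0$ earlier than the support of $\zeta$ and let
$$v_h(x,t)=\frac1h\int_{t_0}^te^{(s-t)/h}v(x,s)\,ds,\qquad\text{so that}\quad\dd_tv_h=\frac{v-v_h}h.$$
As $h\to0$, we have $v_h\to v$ and $\nabla v_h\to\nabla v$ in $L^p(\operatorname{supp}\zeta)$. Put
$$T_\sigma(s)=\max\{-\sigma,\min\{s,\sigma\}\},\qquad F(a,c)=\int_c^aT_\sigma(r-c)b'(r)\,dr.$$
Then $F$ is a $C^1$ function of $(b(a),c)$, and $F_c=b(c)-b(c+T_\sigma(a-c))$. In particular $(a-c)F_c\le0$. The chain rule gives
$$T_\sigma(w_j-v_h)\,\dd_tb(w_j)=\dd_tF(w_j,v_h)-F_c(w_j,v_h)\,\dd_tv_h.$$
Test with $\varphi=(\sigma-T_\sigma(w_j-v_h))\zeta$. Since $|F(w_j,v_h)|\le C\sigma$, we obtain
$$\iint\zeta A(\nabla w_j)\cdot\nabla T_\sigma(w_j-v_h)\le C\sigma+\iint\zeta F_c(w_j,v_h)\frac{v-v_h}h,$$
with $C$ independent of $j,h,\sigma$. The last integral has a non-positive limit as $j\to\infty$.

Let $D_j=(A(\nabla w_j)-A(\nabla v))\cdot\nabla(w_j-v)\ge0$. On $\{|w_j-v_h|<\sigma\}$, write $\nabla(w_j-v)=\nabla T_\sigma(w_j-v_h)+\nabla(v_h-v)$. Using $\nabla T_\sigma(w_j-v_h)\rightharpoonup\nabla T_\sigma(v-v_h)$, we find
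$$\limsup_{j\to\infty}\iint\zeta\min\{D_j,1\}\le C\bigl(\sigma+\|\nabla(v-v_h)\|_{p}+|\{|v-v_h|\ge\sigma\}|\bigr),$$
where the norm and the measure are taken on $\operatorname{supp}\zeta$. Let $h\to0$ and then $\sigma\to0$. Along a subsequence $D_j\to0$ a.e., and so $\nabla w_j\to\nabla v$ a.e. Hence $A(\nabla w_j)\rightharpoonup A(\nabla v)$ in $L^{p/(p-1)}_{loc}$, and we may pass to the limit.
\end{proof}

\paragraph{The Regularization.} Let $v$ be a viscosity supersolution. Fix cylinders $Q\Subset Q_1\Subset Q_2\Subset\Omega_T$ and $M\ge1$ with $|v|\le M$ in $\overline{Q_2}$. Set $v=M$ outside $\overline{Q_2}$, so that $v$ is lower semicontinuous in $\mathbb R^{n+1}$. Constants may depend on $n,p,q,m,M$ and the cylinders; any further dependence is shown by subscripts.

For $0<\rho<1$ with $\overline{Q_1}+K_{3\rho}\subset Q_2$, define
$$u(z)=\min_{e\in K_\rho}v(z+e).$$
This function is lower semicontinuous. Whatever touches $u$ from below also touches a translate of $v$. Hence $u$ satisfies \eqref{test} and (V2) in $Q_1+K_\rho$. If $u(z)=v(z+e)$, then $u\le u(z)$ on $z+e+K_\rho$. Thus
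\begin{equation}\label{flat}
\text{each $z$ lies in a translate of $K_\rho$ on which }u\le u(z).
\end{equation}

For $0<\gamma\le\frac18$, $s\in\mathbb R$ and $P\ge0$, put
$$H(s,P)=s+P-\gamma|s|-\gamma R,\qquad R=\bigl(|s|^{q+1}+P^{q+1}\bigr)^{1/(q+1)}.$$
Since $R$ is a norm, $H$ is concave. Its slopes lie in $[1-2\gamma,1+2\gamma]$ with respect to $s$ and in $[1-\gamma,1]$ with respect to $P$. It follows that
\begin{equation}\label{slopes}
H(s',P')\ge H(s,P)\ \text{ and }\ P'\le P\quad\Longrightarrow\quad s'-s\ge\tfrac12(P-P').
\end{equation}
The exponent in $R$ is chosen so that
\begin{equation}\label{Hss}
H_{ss}=-\gamma\,b'(s)\,P^{q+1}R^{-2q-1}\qquad(s\ne0).
\end{equation}

Let $\Lambda=2\sqrt M$ and $0<\eta\le\e\le\rho/\Lambda$. Our approximation is
$$w(z)=\min_{z'\in\mathbb R^{n+1}}H\bigl(u(z'),\Phi(z-z')\bigr),\qquad\Phi(x,t)=\frac{|x|^m}{\e^m}+\frac{t^2}{\eta^2}.$$
As in \cite{LPS1}, the time scale $\eta$ will be much smaller than $\e$. Given $z$, we denote by $\hat z=(\hat x,\hat t)$ any minimizer, and from now on we write
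$$V=u(\hat z),\qquad P=\Phi(z-\hat z),\qquad\text{so that}\quad w(z)=H(V,P).$$
Comparing with $z'=z$ and using \eqref{slopes}, we get
\begin{equation}\label{P}
P\le2(u(z)-V)\le4M,\qquad|x-\hat x|\le\Lambda\e,\qquad|t-\hat t|\le\Lambda\eta,
\end{equation}
and also
\begin{equation}\label{squeeze}
V-2\gamma|V|\le w(z)\le u(z)-2\gamma|u(z)|.
\end{equation}
In particular $|w|\le2M$. By lower semicontinuity, $w\to u-2\gamma|u|$ pointwise as $\e\to0$, and $w\to v$ pointwise as $\rho,\gamma\to0$.

By concavity there are $\kappa\ge\frac12$ and $\lambda\in[\frac12,1]$, depending on $(V,P)$, with
\begin{equation}\label{support}
H(s',P')\le w(z)+\kappa(s'-V)+\lambda(P'-P)\quad\text{for all }s'\in\mathbb R,\ P'\ge0.
\end{equation}
Hence $w(z')\le w(z)+\lambda(\Phi(z'-\hat z)-P)$ for all $z'$, with equality at $z'=z$. Therefore $w$ is locally semiconcave and locally Lipschitz. By Alexandrov's theorem it has a second order Taylor expansion at a.e.\ $z$. At such a point,
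\begin{equation}\label{jets}
\nabla w=\lambda\nabla\Phi,\qquad w_t=\lambda\Phi_t,\qquad D_x^2w\le\lambda D_x^2\Phi,
\end{equation}
where the derivatives of $\Phi$ are evaluated at $z-\hat z$.

Write $\Phi_1=|x|^m/\e^m$. For $x\ne0$, a calculation gives
$$L\Phi=c_0\frac{|\nabla\Phi|^p}{\Phi_1}=c_0m^p\e^{-p}\,\Phi_1^{\,p-1-p/m},\qquad c_0=\frac{(m-1)(p-1)+n-1}m,$$
and $p-1-p/m>0$. By \eqref{P} and \eqref{jets},
\begin{equation}\label{Lw}
Lw\le L\Phi\le C\e^{-p}.
\end{equation}
We always take $\eta$ so small, depending on $\e$, that
\begin{equation}\label{kernel}
L\Phi\le2c_0\frac{|\nabla\Phi|^p}{\Phi}+\e(1+|\Phi_t|)\quad\text{where }0<\Phi\le4M.
\end{equation}
This is possible. Where $\Phi\le2\Phi_1$, the first term suffices. Elsewhere $|\Phi_t|\ge\sqrt{\Phi_1}/\eta$, and $c_0m^p\e^{-p}s^{p-1-p/m}\le\e(1+\sqrt s/\eta)$ for all $s\in[0,4M]$ once $\eta$ is small.

Let $I$ be the time interval of $Q_1$, and set
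$$\Theta=(1+|w|^{q-1})|w_t|\quad\text{where }w\ne0,\qquad\Theta=0\quad\text{where }w=0.$$
The next estimate is uniform in $\gamma,\e,\eta$. It is the reason for introducing $u$.

\begin{lem}[\textsf{Variation in time}]\label{var}
For every $x$, the function $b(w(x,\cdot))$ is absolutely continuous on $I$, $|\dd_tb(w)|\le q\Theta$ a.e., and
$$\int_I\Theta\,dt\le C_\rho,\qquad\int_{I\cap\{|w|\le\delta\}}\Theta\,dt\le C_\rho(\delta+\delta^q)\quad(\delta>0).$$
\end{lem}

\begin{proof}
Since $H$ increases in $s$, the two minimizations defining $w$ commute. So, for fixed $x$, we have $w(x,t)=\inf_{|s-t|\le\rho}W(s)$ for some bounded function $W$. For $|t-c|\le\rho$ this reads
$$w(x,t)=\min\Bigl\{\inf_{[t-\rho,\,c]}W,\ \inf_{[c,\,t+\rho]}W\Bigr\}.$$
The first infimum is non-decreasing in $t$ and the second is non-increasing. Thus $[c-\rho,c+\rho]$ splits into at most two intervals on which $w(x,\cdot)$ is monotone, and $I$ splits into at most $2+|I|/\rho$ such intervals. On each of them, substitute $s=w(x,t)$ and use the local integrability of $1+|s|^{q-1}$.
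\end{proof}

\paragraph{The Error Term.} Define, almost everywhere,
$$f=\bigl(Lw-\dd_tb(w)\bigr)_+.$$
By \eqref{Lw} and Lemma \ref{var}, $f\in L^1(Q_1)$.

\begin{lem}\label{distr}
We have $\dd_tb(w)-\Delta_pw\ge-f$ in the sense of distributions in $Q_1$.
\end{lem}

\begin{proof}
We follow \cite{JJ}. Let $A_\delta(\xi)=(|\xi|^2+\delta)^{(p-2)/2}\xi$ with $0<\delta<1$, and let $0\le\varphi\in C_0^\infty(Q_1)$. The mollifications of $w$ have uniformly bounded gradients and Hessians uniformly bounded above, and both converge a.e. Integration by parts and Fatou's lemma give
$$-\iint A_\delta(\nabla w)\cdot\nabla\varphi\le\iint\varphi\,\tr\bigl(DA_\delta(\nabla w)D_x^2w\bigr).$$
By \eqref{jets}, $D_x^2w\le C_\e|\nabla w|^{(m-2)/(m-1)}\,\mathrm{Id}$. So the trace is non-positive where $\nabla w=0$. It is bounded above uniformly in $\delta$, because $p-2+\frac{m-2}{m-1}>0$. A second use of Fatou's lemma yields $-\iint A(\nabla w)\cdot\nabla\varphi\le\iint\varphi\,Lw$, and $Lw\le\dd_tb(w)+f$.
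\end{proof}

\begin{lem}[\textsf{Pointwise estimate}]\label{key}
For a.e.\ $z\in Q_1$ and every minimizer $\hat z$:
\begin{enumerate}
\item[(i)] if $P<\gamma|V|$, then $f\le C\gamma\,\Theta$;
\item[(ii)] if $P\ge\gamma|V|$, then $|w|\le2P/\gamma$ and $f\le C_\gamma\Theta+\e$.
\end{enumerate}
\end{lem}

\begin{proof}
We always have $|w-V|\le P+2\gamma|V|$, which gives the bound for $|w|$ in (ii). Let $z$ be a point where $w$ has a second order expansion.

Suppose first that $\nabla w(z)=0$. Then $Lw=0$ and $f\le q\Theta$, which settles (ii). In case (i) we have $V\ne0$, and $\hat x=x$ by \eqref{jets}. By \eqref{support} and the definition of $w(z)$, the function
$$z'\mapsto V-\frac\lambda\kappa\bigl(\Phi(z-z')-P\bigr)$$
touches $u$ from below at $\hat z$. Its time derivative there is $w_t(z)/\kappa$. By \eqref{test}, $w_t(z)\ge0$, and so $f=0$.

Now let $\nabla w(z)\ne0$. Then $P>0$, and after discarding a null set we have $w(z)\ne0$. Put $h=H(\cdot,P)$. The definition of $w$ gives
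$$w(z'+z-\hat z)\le h(u(z')),\quad\text{with equality at }z'=\hat z.$$
Let $\pi(z')$ be the second order Taylor polynomial of the left-hand side at $\hat z$, minus $\delta|z'-\hat z|^2$. It touches $h(u)$ from below at $\hat z$.

We claim that $V\ne0$. Otherwise $h(s)\le w(z)+s-\gamma|s|$, since $R\ge P$. The inverse of $s\mapsto s-\gamma|s|$ is $r\mapsto(r+\gamma|r|)/(1-\gamma^2)$. Hence $\psi+\gamma|\psi|$, with $\psi=(\pi-w(z))/(1-\gamma^2)$, touches $u$ from below at $\hat z$. This violates (V2).

Thus $h$ is smooth near $V$, and \eqref{test} applies to $\phi=h^{-1}(\pi)$. We have
$$L\pi=(h')^{p-1}L\phi+(p-1)(h')^{p-2}h''|\nabla\phi|^p.$$
Insert \eqref{test} and \eqref{Hss}, and let $\delta\to0$. The result is
\begin{equation}\label{main}
Lw\le b'(V)\Bigl[h'(V)^{p-2}\,w_t-\frac{(p-1)\gamma}{h'(V)^2}\,\frac{P^{q+1}}{R^{2q+1}}\,|\nabla w|^p\Bigr],
\end{equation}
where $R=R(V,P)$ and $|h'(V)-1|\le2\gamma$.

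In case (i), $|w-V|\le3\gamma|V|$, and so $|b'(V)h'(V)^{p-2}-b'(w)|\le C\gamma\,b'(w)$. Dropping the last term in \eqref{main}, we get $f\le C\gamma\Theta$.

In case (ii) we may assume that $Lw>0$, since otherwise $f\le q\Theta$. Then the bracket in \eqref{main} is positive. As $R\le2P/\gamma$, this forces
$$|\nabla w|^p\le C_\gamma P^q|w_t|.$$
By \eqref{jets}, \eqref{Lw} and \eqref{kernel},
$$Lw\le C\frac{|\nabla w|^p}P+\e+2|w_t|\le C_\gamma(1+P^{q-1})|w_t|+\e.$$
If $q\ge1$, then $P^{q-1}\le C$. If $q<1$, then $P^{q-1}\le C_\gamma|w|^{q-1}$, because $|w|\le2P/\gamma$. In both cases $f\le C_\gamma\Theta+\e$.
\end{proof}

For $0<\sigma<1$, let $N$ be the set of those $z\in\overline Q$ which have a minimizer with $P\ge2\sigma$. It is closed, since limits of minimizers are minimizers. We need to know that, for fixed $\rho,\gamma,\sigma$,
\begin{equation}\label{N}
\lim_{\e\to0}\ \limsup_{\eta\to0}\iint_Nf=0.
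\end{equation}
If $v$ is continuous, then $u$ is uniformly continuous on $\overline{Q_1}+K_\rho$, and \eqref{P} shows that $N$ is empty for small $\e$. The general case is Lemma \ref{exc} below.

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Outside $N$, case (ii) of Lemma \ref{key} can occur only where $|w|\le4\sigma/\gamma$. By Lemma \ref{var},
$$\iint_Qf\le C_\rho\gamma+C_{\rho,\gamma}(\sigma+\sigma^q)+\e|Q|+\iint_Nf.$$
Choose $\rho,\gamma,\sigma,\e,\eta$ small, in this order. By \eqref{N} and \eqref{squeeze} we obtain uniformly bounded functions $w_j\to v$ whose errors satisfy $f_j\to0$ in $L^1(Q)$. Lemmas \ref{distr} and \ref{stab} show that $v$ is a weak supersolution in $Q$, and $Q\Subset\Omega_T$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $v$ be continuous and satisfy \eqref{classical}. Then (V1) and (V3) are clear. If $\psi+a|\psi|$ touches $v$ as in (V2), then so does $\phi=\psi+k\psi^2$ for every $k>0$. At the touching point,
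$$\phi_t=\psi_t,\qquad\Delta_p\phi=\Delta_p\psi+2k(p-1)|\nabla\psi|^p,$$
which contradicts \eqref{classical} for large $k$. So (V2) holds, and $v$ is a weak supersolution.

Conversely, for $p\ge2$ and $q\ge1$ the left-hand side of \eqref{classical} depends continuously on $\phi$ and its derivatives. After subtracting $|z-z_0|^4$ from $\phi$, the argument for (V1) in Section \ref{sec3} therefore works without any restriction on $\phi(z_0)$ or $\nabla\phi$.
\end{proof}

\paragraph{Discontinuous Supersolutions.} It remains to prove \eqref{N} without continuity. We first show that a viscosity supersolution cannot fall quickly.

\begin{lem}\label{past}
A viscosity supersolution satisfies $v(z_0)=\liminf_{z\to z_0,\,t<t_0}v(z)$ at every point.
\end{lem}

\begin{proof}
By (V3) we may assume that $c=v(z_0)\ne0$, and we take $z_0=0$. If the claim fails, there are $r>0$ and $0<d<|c|/2$ such that $v>c-d$ in $K_r$ and $v\ge c+2d$ in $K_r\cap\{t<0\}$. Let $0<\tau<r$, and let $z'$ minimize
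$$v+3d|x|^m/r^m+d\,e^{t/\tau}$$
over $K_r$. The minimum is at most $c+d$. Hence $0\le t'<\tau$, $|x'|<r$ and $c-d<v(z')\le c$. Now \eqref{test} at $z'$ bounds $d/\tau$ by a constant independent of $\tau$, which is absurd for small $\tau$.
\end{proof}

\begin{lem}[\textsf{Slow descent}]\label{slow}
For $M,\sigma>0$ there is $\tau>0$ with the following property. If $v$ is a viscosity supersolution and $|v|\le M$ near $\overline{B_r(x_0)}\times[t_0,t_0+\tau r^p]$, then
$$v(x_0,t)\ge\min_{\overline{B_r(x_0)}}v(\cdot,t_0)-\sigma\qquad\text{for }\ t_0\le t\le t_0+\tau r^p.$$
\end{lem}

\begin{proof}
By scaling, let $r=1$ and $z_0=0$. Put $g(s)=s+|s|/2$ and $\tilde v=g^{-1}(v)$, so that $|\tilde v|\le2M$. Take $G$ from \eqref{G} with $d=\sigma/8$, and define
$$\mu(t)=\min\{\tilde v(x,s)-G(x):\ |x|\le1,\ 0\le s\le t\}.$$
The minimum is attained only where $|x|<1$. The function $\mu$ is non-increasing. It is right continuous by lower semicontinuity, and left continuous by Lemma \ref{past}.

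Suppose that $\mu(\tau)\le\mu(0)-5d$. Then the range of $\mu$ contains a closed interval of length $d$ which does not meet $(-2d,d)$. Write it as $[\mu(t_2),\mu(t_1)]$, where $t_1<t_2$, and put $\ell=d/(2\tau)$. Since $\mu(t_2)+\ell t_2<\mu(t_1)+\ell t_1$, for small $\delta>0$ the function
$$\mu(t)+\ell t+\frac\delta{t_2-t}$$
attains its minimum over $[t_1,t_2)$ at some $t^*>t_1$. Thus a smooth function $\theta$ with $\theta'<-\ell$ touches $\mu$ from below at $t^*$. In particular $\mu(s)>\mu(t^*)$ for $s<t^*$, so the minimum defining $\mu(t^*)$ is attained at a point $z^*=(x^*,t^*)$. With $\chi=G(x)+\theta(t)$, the function $g(\chi)$ touches $v$ from below at $z^*$.

If $|x^*|\ge\frac12$, then $\chi(z^*)=0$ is excluded by (V2). The case $\chi(z^*)\ne0$ is excluded by \eqref{test}, since $\chi_t<0<L\chi$. If $|x^*|<\frac12$, our choice of the interval gives $|\chi(z^*)|\ge d$, so that $d/2\le|v(z^*)|\le M$. Then \eqref{test} bounds $\ell$ by a constant depending only on $G,p,q,M,d$. This is false for small $\tau$.

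For such $\tau$ and $0\le t\le\tau$, we conclude that
$$\tilde v(0,t)\ge\mu(\tau)+d\ge\mu(0)-4d\ge\min_{\overline{B_1}}\tilde v(\cdot,0)-5d.$$
Finally apply $g$, which is increasing with Lipschitz constant $\frac32$.
\end{proof}

\begin{lem}\label{exc}
The relation \eqref{N} holds for every viscosity supersolution.
\end{lem}

\begin{proof}
By Lemmas \ref{key} and \ref{var}, for a.e.\ $x$ in the base of $Q_1$,
\begin{equation}\label{line}
\int_If(x,t)\,dt\le C_{\rho,\gamma}.
\end{equation}
The first part of Lemma \ref{stab}, applied as $\e\to0$, shows that the gradient of $u-2\gamma|u|$ is in $L^p_{loc}(Q_1)$. Hence so is $\nabla u$.

\emph{Step 1: a small set.} Fix cylinders $Q\Subset Q'\Subset Q''\Subset Q_1$. Put $r=\Lambda\e\le\rho$ and
$$E=\Bigl\{(x,t)\in Q':\ u(x,t)-\min_{|y-x|\le r}u(y,t)\ge\sigma/4\Bigr\}.$$
If $(x,t)\in E$, then by \eqref{flat} the ball $\overline{B_{3r}(x)}$ contains a ball of radius $r$ on which $u(\cdot,t)\le u(x,t)-\sigma/4$. Let $\mathcal M\in L^p$ be the Hardy--Littlewood maximal function of $|\nabla u|\mathbf 1_{Q''}$ in the space variables. For small $\e$ and a.e.\ $(x,t)\in E$, the pointwise Poincar\'e inequality gives
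$$\frac{\sigma}{4\cdot3^n}\le\frac1{|B_{3r}|}\int_{B_{3r}(x)}|u(x,t)-u(y,t)|\,dy\le Cr\,\mathcal M(x,t).$$
Therefore
\begin{equation}\label{E}
\e^{-p}|E|\le C_\sigma\iint_{\{\mathcal M\ge c\sigma/\e\}}\mathcal M^p\longrightarrow0\quad\text{as }\e\to0.
\end{equation}

\emph{Step 2: the part of $N$ where $w_t\ge0$.} There $f\le C\e^{-p}$ by \eqref{Lw}. By \eqref{P}, $N$ is contained in the set of $z\in\overline Q$ with
$$u(z)-\min\{u(y,s):\ |y-x|\le r,\ |s-t|\le\Lambda\eta\}\ge\sigma.$$
These sets shrink as $\eta\downarrow0$, and by lower semicontinuity their intersection lies in $E$. Hence
$$\limsup_{\eta\to0}\iint_{N\cap\{w_t\ge0\}}f\le C\e^{-p}|E|.$$

\emph{Step 3: the part of $N$ where $w_t<0$.} Let $z$ be such a point at which \eqref{jets} holds, and take a minimizer with $P\ge2\sigma$. Then $\hat t>t$. By \eqref{flat}, $u(\hat x,\cdot)\le V$ on an interval of length $2\rho$ containing $\hat t$. This interval must begin at $\hat t$, since a slightly earlier time would otherwise be a better competitor. So
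$$u(\hat x,s)\le V\quad\text{for }\hat t\le s\le\hat t+2\rho.$$
On the other hand, for $|y-x|\le\e\sigma^{1/m}$ we have $H(u(y,t),\sigma)\ge w(z)=H(V,P)$. By \eqref{slopes}, $u(y,t)\ge V+\sigma/2$ for these $y$. Apply Lemma \ref{slow}, with $\sigma/4$ in place of $\sigma$, to each translate $v(\cdot+e)$, $e\in K_\rho$. For small $\e$ it gives
$$u(x,s)\ge V+\sigma/4\quad\text{for }t\le s\le t+2c_\sigma\e^p,$$
with some $c_\sigma>0$. If $\e$ is small and $\Lambda\eta\le c_\sigma\e^p$, the last two displays show that $(x,s)\in E$ for all $s$ in an interval of length $c_\sigma\e^p$. By Fubini's theorem, such points $x$ lie in a set of measure at most $|E|/(c_\sigma\e^p)$. Now \eqref{line} yields
$$\iint_{N\cap\{w_t<0\}}f\le C_{\rho,\gamma,\sigma}\,\e^{-p}|E|.$$
Together with Step 2 and \eqref{E}, this proves \eqref{N}.
\end{proof}

The proof of Theorem \ref{thm2} is now complete.

\paragraph{Two Examples.} \emph{For $q<1$, smooth test functions are not enough.} By separation of variables, define a continuous increasing function $U$ near the origin by $U(0)=0$ and
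$$(U')^{p-1}=b(U)+1\quad(\xi<0),\qquad(U')^{p-1}=b(U)+2\quad(\xi>0).$$
The wave $u=U(x_1+t)$ satisfies
$$\dd_tb(u)-\Delta_pu=-\delta_0(x_1+t).$$
It is a classical solution off the plane $x_1+t=0$, but it is not a weak supersolution. No $C^2$ function touches it from above on that plane. If $\phi\in C^2$ touches it from below there, then $\phi_t\ge1$ and $\phi_{x_1}\ge1$ at the touching point. Near this point $\Delta_p\phi$ is bounded, while $\dd_tb(\phi)=q|\phi|^{q-1}\phi_t\to+\infty$. So $\phi$ is itself a weak supersolution in a neighbourhood. Consequently, any local condition on touching $C^2$ functions that holds for all continuous weak supersolutions holds for $u$ as well. Testing $b(u)$ instead of $u$ does not help, since no $C^2$ function touches $b(u)$ on the plane.

\emph{Condition (V3) cannot be omitted.} The lower semicontinuous function $v=\mathbf 1_{\{t<t_0\}}$ satisfies (V1) and (V2), but it is not a weak supersolution. For $p\ge2$ and $q>1$ it also satisfies \eqref{classical}: at a zero of $v$, a test function has a spatial maximum, so $\Delta_p\phi\le0=\dd_tb(\phi)$. Thus continuity cannot be weakened to semicontinuity in Theorem \ref{thm1}.

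\medskip
\noindent\textbf{Remark.} We record three consequences, valid without any sign condition.
\begin{enumerate}
\item Viscosity solutions of Trudinger's Equation are locally H\"older continuous for every $p>1$, because locally bounded signed weak solutions are \cite[Theorem 1.1]{BDL}.
\item Lemma \ref{gap} applies to viscosity sub- and supersolutions. We do not address comparison without a gap; see \cite{AP} for weak solutions with H\"older continuous boundary values.
\item A Rad\'o type theorem in the spirit of \cite{JL} holds for all $p>1$ and $q>0$. Suppose that $u$ is continuous, solves \eqref{eq} weakly in $\{u\ne0\}$, and is differentiable in $x$ at each of its zeros. Then $u$ is a weak solution in $\Omega_T$. Indeed, $\pm u$ satisfy (V1) by Theorem \ref{thm2}(b), and differentiability rules out the corners in (V2).
\end{enumerate}

\end{document}
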